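\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sumstar}[1]{\sideset{}{^*}\sum_{#1}}
\newcommand{\sym}[2]{\langle #1,#2\rangle}
\newcommand{\I}{\mathcal{I}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\A}{\mathfrak{a}}
\newcommand{\B}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pr}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
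\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The large sieve and subconvexity for $n$-th order twists]{The large sieve and subconvexity for $n$-th order twists: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blomer, Goldmakher and Louvel proved a large sieve inequality for Hecke characters of order $n\geq 3$, and deduced a uniform subconvexity bound for the double Dirichlet series of Friedberg, Hoffstein and Lieman. We give short proofs of both results at full strength. The usual recursion is replaced by one linear inequality for a single constant, and the quadratic large sieve is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about a family of $L$-functions on the critical line comes from the approximate orthogonality of its coefficients, expressed by a large sieve inequality. For characters of a fixed order such inequalities are delicate, because the family is thin compared with its conductors. Blomer, Goldmakher and Louvel \cite{BGL} established one for every order $n\geq3$ and used it to break the convexity bound for a double Dirichlet series. This note gives a shorter route to their theorems.

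Let $n\geq 3$, and let $K$ be a number field of degree $d$ that contains the $n$-th roots of unity. We work with the $n$-th order Hecke characters $\chi_\A$ of \cite{FF,FHL}, whose construction is recalled in the Appendix. It involves a finite set $S$ of primes, a modulus $\fc$ supported on $S$, and the quotient $R_\fc$ of the ray class group modulo $\fc$ by its $n$-th powers. The index $\A$ runs through the set $\I(S)$ of nonzero integral ideals prime to $S$, and $\chi_\A$ is always taken to be primitive. We write $\n$ for the norm. Implied constants may depend on these data and on $\eps>0$, whose value may change from line to line.

Let $\psi,\psi'$ be characters of $R_\fc$. If $\fh^n$ is the largest $n$-th power dividing $\A$, put
\begin{equation}\label{Lstar}
L^*(s,\psi,\A)=L_S(s,\psi\chi_\A)\sum_{\B_1\B_2\B_3=\fh}\frac{\mu(\B_3)\psi(\B_3)\chi_\A(\B_3)}{\n\B_1^{ns-n+1}\,\n\B_3^{s}},
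\end{equation}
where $L_S$ has no Euler factors at $S$. Friedberg, Hoffstein and Lieman \cite{FHL} continued the series
\begin{equation}\label{Z1}
Z_1(s,w;\psi,\psi')=\sum_{\A\in\I(S)}\frac{L^*(s,\psi,\A)\psi'(\A)}{\n\A^{w}}
\end{equation}
meromorphically to $\mathbb C^2$. Its convexity bound on $\Re s=\Re w=1/2$ is $C^{1/4+\eps}$, where
\[
C=\bigl(|s|\,|s+w|^{n-1}|w|\bigr)^d.
\]
We prove the following three theorems, which carry the same numbers in \cite{BGL}.

\begin{thm}\label{thm1}
If $\Re w=1/2$, then $Z_1(1/2,w;\psi,\psi')\ll |w|^{\frac{nd}{4}-\frac{d}{12}+\eps}$.
\end{thm}

\begin{thm}\label{thm2}
If $\Re s=\Re w=1/2$, then $Z_1(s,w;\psi,\psi')\ll C^{\frac14-\frac1{12(n+1)}+\eps}$.
\end{thm}

The main difficulty lies in the large sieve behind these bounds. A star restricts a sum to squarefree ideals in $\I(S)$.

\begin{thm}\label{thm3}
For $M,N\geq1/2$ and arbitrary complex numbers $\lambda_\B$,
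\[
\sumstar{\n\A\leq M}\Bigl|\sumstar{\n\B\leq N}\lambda_\B\chi_\A(\B)\Bigr|^2
\ll (MN)^\eps\bigl(M+N+(MN)^{2/3}\bigr)\sumstar{\n\B\leq N}|\lambda_\B|^2 .
\]
\end{thm}

The quadratic and cubic prototypes are due to Heath-Brown \cite{HB1,HB2}. In his cubic inequality the term $(MN)^{2/3}$ is necessary; this was shown under GRH in \cite{DR} and unconditionally in \cite{DDH}. De Faveri \cite{dF} has recently replaced that term by $M^{1-1/n}N^{2/n}+M^{2/n}N^{1-1/n}$, an improvement for $n\geq4$ which we do not reprove. For quadratic characters over $\mathbb Q$, Jiang, Lau and Tang \cite{JLT} avoid Heath-Brown's recursion by a positivity argument. It yields the bound $M+N$, so it cannot carry over unchanged to $n=3$.

The proof of Theorem \ref{thm3} in \cite{BGL} moves between three norms for each power $\chi_\A^j$, $1\leq j<n$, and reaches its exponent as the limit of a recursion. It imports from \cite{GL} an initial bound, a monotonicity lemma and, for even $n$, the quadratic large sieve over $K$. The proof in \cite{dF} is also iterative, and must handle root numbers that do not factor. Our proof has none of these steps. Apart from the basic properties of $\chi_\A$, it uses only Hecke's functional equation.

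Here is an outline, with $\eps$-powers suppressed. Let $E(M,N)$ be the large sieve constant with \emph{no} squarefree condition on either variable, and let $A$ be the best constant such that $E(M,N)\leq AMN^{1/3}$ for $M\geq\Delta N$. Poisson summation turns the lengths $(M,N)$ into $(N,N^2/M)$, which have the same ratio. It therefore gives the bound $M+A(MN)^{2/3}$ when the shorter variable is squarefree. We then restore the square factors. Small ones are summed trivially, while the ideals with a large square factor are so few, and have such small conductors, that the P\'olya--Vinogradov inequality suffices. The result is $E(M,N)\ll MN^{1/3}+A(MN)^{2/3}$, that is,
\[
A\ll 1+A\Delta^{-1/3}.
\]
A moderately large $\Delta$ now forces $A\ll1$.

The combination of Poisson summation, duality and lengthening one variable is Heath-Brown's, and the separation of variables in Lemma \ref{sqfree} follows \cite{HB2} and \cite[Lemmas 3.2 and 3.3]{BGL}. Enlarging the squarefree matrix is also the starting point of \cite{dF}, where $n$-th power free ideals are used. The simplification here comes from the choice of $A$ and from Lemma \ref{all}.

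For Theorems \ref{thm1} and \ref{thm2} we quote, as \cite{BGL} does, the continuation and functional equations of $Z_1$ from \cite{FHL}. We take absolute values after the approximate functional equation in $w$, and then argue as in the proof of \cite[Corollary 1.4]{BGL}. This removes the need to estimate the companion series $Z_2$ and its Gauss sums.

\section{The characters and their theta series}\label{sec2}

In this section and the next, all ideals lie in $\I(S)$. The \emph{class} of $\A$ is its image $[\A]$ in $R_\fc$. We use the following standard properties, for which see the Appendix.

\begin{lem}\label{facts}
\leavevmode
\begin{enumerate}
\item[(a)] As id\`ele class characters, $\chi_\B^n=1$ and $\chi_{\B\B'}=\chi_\B\chi_{\B'}$.
\item[(b)] The conductor exponent of $\chi_\B$ at $\pr\notin S$ is $0$ if $n\mid\ord_\pr\B$, and $1$ otherwise.
\item[(c)] The local components of $\chi_\B$ at the primes of $S$ depend only on $[\B]$.
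\item[(d)] For coprime $\A,\B$ one has $\chi_\A(\B)=\eta([\A],[\B])\chi_\B(\A)$, where $\eta$ is a function on $R_\fc\times R_\fc$ of modulus $1$.
\end{enumerate}
\end{lem}

Put $\sym\A\B=\chi_\B(\A)$ if $(\A,\B)=1$, and $\sym\A\B=0$ otherwise. This symbol is completely multiplicative in each variable. For squarefree $\B$ it equals $\chi_\B(\A)$ for all $\A$.

The field $K$ is totally complex. So if $\chi$ is a primitive Hecke character of finite order whose conductor has norm $q$, Hecke's functional equation reads
\begin{equation}\label{hecke}
\Lambda(s,\chi):=(Dq)^{s/2}\Gamma(s)^{d/2}L(s,\chi)=\epsilon(\chi)\Lambda(1-s,\bar\chi),
\end{equation}
with $D=|\operatorname{disc}K|/(2\pi)^d$ and $|\epsilon(\chi)|=1$. The function $(s-1)L(s,\chi)$ is entire and of polynomial growth in vertical strips, and $\Lambda(s,\chi)$ is entire for $\chi\neq1$.

Let $\zeta^S(s)=\prod_{\pr\in S}(1-\n\pr^{-s})^{-1}$, and define
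\begin{equation}\label{W}
W(x)=\frac1{2\pi i}\int_{(\sigma)}\gamma(z)x^{-z}\,dz,\qquad \gamma(z)=D^{z/2}\Gamma(z)^{d/2}\zeta^S(z).
\end{equation}
The integral converges absolutely and has the same value for every $\sigma>0$. As $W$ is the multiplicative convolution of $e^{-x}$ with a positive measure, it is positive and decreasing. Moreover $W(x)\ll\min(x^{-1/2},x^{-2})$, whence
\begin{equation}\label{mass}
\sum_\A W(\n\A/M)\ll M\qquad\text{for all }M>0.
\end{equation}
We shall study the sums
\[
\Theta(\B_1,\B_2)=\sum_\A W\Bigl(\frac{\n\A}{M}\Bigr)\sym\A{\B_1}\overline{\sym\A{\B_2}}.
\]

\begin{lem}\label{theta}
Let $[\B_1]=[\B_2]$, and let $\chi$ be the primitive character inducing $\chi_{\B_1}\bar\chi_{\B_2}$. Its conductor is the product of the primes $\pr$ with $\ord_\pr\B_1\not\equiv\ord_\pr\B_2\pmod n$. If this product has norm $q>1$, then
\begin{equation}\label{poisson}
\Theta(\B_1,\B_2)=\frac{\epsilon(\chi)M}{\sqrt q}\sum_{\fr\mid\B_1\B_2}\frac{\mu(\fr)\chi(\fr)}{\n\fr}\sum_\A\bar\chi(\A)W\Bigl(\frac{M\n\A}{q\n\fr}\Bigr),
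\end{equation}
and in particular
\begin{equation}\label{PV}
\Theta(\B_1,\B_2)\ll\n(\B_1\B_2)^\eps\sqrt q.
\end{equation}
\end{lem}

\begin{proof}
Lemma \ref{facts}(a)--(c) gives the conductor and shows that $\chi(\pr)=1$ for $\pr\in S$. Hence $\Lambda(z,\chi)=q^{z/2}\gamma(z)L_S(z,\chi)$. Moving the contour to $\Re z=-1$ and applying \eqref{hecke}, we get
\[
\sum_\A\chi(\A)W\Bigl(\frac{\n\A}M\Bigr)=\frac1{2\pi i}\int_{(2)}\Lambda(z,\chi)\Bigl(\frac M{\sqrt q}\Bigr)^zdz=\frac{\epsilon(\chi)M}{\sqrt q}\sum_\A\bar\chi(\A)W\Bigl(\frac{M\n\A}q\Bigr).
\]
Now $\Theta(\B_1,\B_2)$ is the sum on the left restricted to $(\A,\B_1\B_2)=1$. M\"obius inversion gives \eqref{poisson}, and \eqref{mass} then gives \eqref{PV}.
\end{proof}

\begin{lem}\label{root}
There are functions $\alpha,\beta$ of modulus $1$ such that $\epsilon(\chi_{\m_1}\bar\chi_{\m_2})=\alpha(\m_1)\beta(\m_2)$ whenever $\m_1,\m_2$ are squarefree, coprime and in the same class.
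\end{lem}

\begin{proof}
We use the factorization $\epsilon=\prod_v\epsilon_v$ into local root numbers \cite[Section 3]{Ta}. These have modulus $1$ and equal $1$ at the trivial character. If $\omega,\nu$ are unitary characters of $K_\pr^\times$, with $\nu$ unramified and $\omega$ of conductor exponent $a$, then $\epsilon_\pr(\omega\nu)=\epsilon_\pr(\omega)\epsilon_\pr(\nu)\nu(\pr)^a$.

The character $\chi_{\m_1}\bar\chi_{\m_2}$ is locally trivial at $S$ and at infinity. At every other place at least one of its two factors is unramified. Therefore
\[
\epsilon(\chi_{\m_1}\bar\chi_{\m_2})=\chi_{\m_1}(\m_2)\bar\chi_{\m_2}(\m_1)\prod_{\pr\notin S}\epsilon_\pr(\chi_{\m_1})\prod_{\pr\notin S}\epsilon_\pr(\bar\chi_{\m_2}),
\]
and $\chi_{\m_1}(\m_2)\bar\chi_{\m_2}(\m_1)=\eta([\m_1],[\m_1])$ depends only on $\m_1$.
\end{proof}

\section{The large sieve inequality}\label{sec3}

\subsection{Preliminaries}

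For $M,N\geq1$ let $E(M,N)$ be the squared operator norm of the matrix $(\sym\A\B)$ with rows $\n\A\leq M$ and columns $\n\B\leq N$. We write $E^*(M,N)$ when only the squarefree columns are kept.

Deleting rows or columns cannot increase a norm, so both quantities are nondecreasing in $M$ and $N$. If a matrix is cut into blocks, its squared norm is at most the sum of the squared norms of the blocks. Cutting according to classes and applying Lemma \ref{facts}(d), we find
\begin{equation}\label{symm}
E(M,N)\ll E(N,M).
\end{equation}
A block of columns will be estimated by means of the inequality
\begin{equation}\label{gram}
\sum_{\n\A\leq M}\Bigl|\sum_\B\lambda_\B\sym\A\B\Bigr|^2\leq\frac1{W(1)}\sum_{\B_1,\B_2}\lambda_{\B_1}\overline{\lambda_{\B_2}}\,\Theta(\B_1,\B_2).
\end{equation}

Let $X,\Delta\geq1$ be parameters, on which no implied constant will depend. Call $(M,N)$ \emph{admissible} if $1\leq N\leq X$ and $M\geq\Delta N$, and put
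\[
A=\sup_{(M,N)\text{ admissible}}\frac{E(M,N)}{MN^{1/3}}.
\]
The trivial bound $E(M,N)\ll MN$ shows that $A$ is finite. We have
\begin{equation}\label{input}
E(U,Y)\ll A\,(Y+\Delta U)\,U^{1/3}\qquad(U\geq1,\ 1\leq Y\leq X).
\end{equation}
Indeed, for $U\leq Y$ use $E(U,Y)\ll E(Y+\Delta U,U)$, which follows from \eqref{symm}, and for $U>Y$ use $E(U,Y)\leq E(\Delta U,Y)$.

\begin{lem}\label{sqfree}
If $(M,N)$ is admissible, then $E^*(M,N)\ll X^\eps\bigl(M+A(MN)^{2/3}\bigr)$.
\end{lem}

\begin{proof}
At the cost of a factor $O(\log 2N)$ we may keep only the squarefree $\B$ in one class with $N_1/2<\n\B\leq N_1$, where $N_1\leq N$. Let $\lambda$ be a unit vector supported on these ideals. By \eqref{mass}, the diagonal in \eqref{gram} contributes $O(M)$.

The other terms are exactly those in which $\fd=(\B_1,\B_2)$ has norm at most $N_1/2$. Write $\B_i=\fd\m_i$ and apply \eqref{poisson}. Here $q=\n(\m_1\m_2)$ and $\chi(\A)=\sym\A{\m_1}\overline{\sym\A{\m_2}}$, so only divisors $\fr$ of $\fd$ occur. Fix $\fd$ and $\fr$, and put
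\[
Y=\frac{N_1}{\n\fd},\qquad U_0=\frac{Y^2\n\fr}{M}.
\]
By Lemma \ref{root}, the factor $\epsilon(\chi)\chi(\fr)/\sqrt q$ is a function of $\m_1$ times a function of $\m_2$. Hence the contribution of $(\fd,\fr)$ has the form
\begin{equation}\label{dual}
\frac Y{U_0}\sum_\A\sum_{(\m_1,\m_2)=1}x_{\m_1}y_{\m_2}\overline{\sym\A{\m_1}}\sym\A{\m_2}\,W\Bigl(\frac{\n\A}{U_0}\cdot\frac{Y}{\n\m_1}\cdot\frac Y{\n\m_2}\Bigr)
\end{equation}
with $|x_\m|,|y_\m|\leq\sqrt2\,|\lambda_{\fd\m}|$.

Consider the terms with $U/2<\n\A\leq U$, where $U\in\{1,2,4,\dots\}$. Insert \eqref{W}, and detect coprimality by $\sum_{\fl\mid(\m_1,\m_2)}\mu(\fl)$. For fixed $z$ and $\fl$ the variables $\m_1,\m_2$ are now separated, and $|(\n\m_i/Y)^z|\leq1$. By the Cauchy--Schwarz inequality in $\A$, these terms contribute
\[
\ll_\sigma\frac Y{U_0}\Bigl(\frac{U_0}U\Bigr)^\sigma E(U,Y)\,T_\fd,\qquad T_\fd=\sum_\m\sum_{\fl\mid\m}|\lambda_{\fd\m}|^2.
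\]
Apply \eqref{input}, and take $\sigma=1/4$ for $U\leq U_0$ and $\sigma=2$ for $U>U_0$. Summing the geometric series in $U$, we see that for every $U_0>0$ the expression \eqref{dual} is
\[
\ll A\,Y(Y+\Delta U_0)\,U_0^{-2/3}\,T_\fd.
\]
Since $Y\n\fr\leq N\leq M/\Delta$, we have $\Delta U_0\leq Y$. Also $Y^2U_0^{-2/3}=(MY/\n\fr)^{2/3}\leq(MN)^{2/3}$. Finally, the divisor bound gives $\sum_\fd\sum_{\fr\mid\fd}T_\fd\ll X^\eps$.
\end{proof}

\begin{lem}\label{all}
If $(M,N)$ is admissible, then $E(M,N)\ll X^\eps\bigl(MN^{1/3}+A(MN)^{2/3}\bigr)$.
\end{lem}

\begin{proof}
Write $\B=\fe\fg^2$ with $\fe$ squarefree. Since $\sym\A\B=\sym\A\fe\sym\A\fg^2$, the columns with a given $\fg$ form a block of squared norm at most $E^*(M,N/\n\fg^2)$. By Lemma \ref{sqfree}, the blocks with $\n\fg\leq N^{1/3}$ contribute
\[
\ll X^\eps\sum_{\n\fg\leq N^{1/3}}\Bigl(M+\frac{A(MN)^{2/3}}{\n\fg^{4/3}}\Bigr)\ll X^\eps\bigl(MN^{1/3}+A(MN)^{2/3}\bigr).
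\]

Let $\mathcal B$ be the set of remaining columns in a given class. Then
\[
\#\mathcal B\ll\sum_{\n\fg>N^{1/3}}\frac N{\n\fg^2}\ll N^{2/3},
\]
and the product of the primes dividing any $\B\in\mathcal B$ has norm at most $\n(\fe\fg)\leq N^{2/3}$. So for $\B_1,\B_2\in\mathcal B$ we have $q\leq N^{4/3}$ in Lemma \ref{theta}. If $q=1$, then $\B_1$ and $\B_2$ have the same $n$-th power free part, which leaves $O(N^{1/n})$ choices of $\B_2$ for each $\B_1$. Using \eqref{mass} for these and \eqref{PV} for the others, we obtain
\[
\sum_{\B_2\in\mathcal B}|\Theta(\B_1,\B_2)|\ll MN^{1/n}+N^{4/3+\eps}\ll X^\eps MN^{1/3},
\]
because $n\geq3$ and $M\geq N$. The norm of a Hermitian matrix is at most its largest absolute row sum. By \eqref{gram}, the block $\mathcal B$ therefore has squared norm $O(X^\eps MN^{1/3})$.
\end{proof}

\subsection{The absorption argument}

We now prove Theorem \ref{thm3}. Fix $\eps>0$. For admissible pairs, $(MN)^{2/3}\leq\Delta^{-1/3}MN^{1/3}$. Hence Lemma \ref{all} gives
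\[
A\leq cX^\eps\bigl(1+A\Delta^{-1/3}\bigr)
\]
with $c\geq1$ independent of $X$ and $\Delta$. Choose $\Delta=(2cX^\eps)^3$. Since $A$ is finite, it follows that $A\leq2cX^\eps$. For any $M\geq N\geq1$, Lemma \ref{sqfree} with $X=N$ now yields
\[
E^*(M,N)\leq E^*(\Delta M,N)\ll N^{4\eps}\bigl(M+(MN)^{2/3}\bigr).
\]

In Theorem \ref{thm3} we may assume $M,N\geq1$, as the left side vanishes otherwise. The matrix there has entries $\chi_\A(\B)=\sym\B\A$ with $\A,\B$ squarefree. Its squared norm is at most $E^*(N,M)$ by transposition, and it is $O(E^*(M,N))$ by Lemma \ref{facts}(d). We use the first bound if $N\geq M$ and the second otherwise. \qed

\section{The double Dirichlet series}

\subsection{Analytic continuation and functional equations}

Put
\[
G(s,w)=\Bigl(\Gamma(s)\Gamma(w)\prod_{j=1}^{n-1}\Gamma\Bigl(s+w-1+\frac jn\Bigr)\Bigr)^{d/2}.
\]
We quote the following result of Friedberg, Hoffstein and Lieman \cite[Theorem 1.4 and Section 2]{FHL}. It is recorded in \cite[Section 4.1]{BGL} with a gamma factor that differs from $G$, by Gauss's multiplication formula, only by exponential factors.

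\begin{prop}\label{FHLprop}
The function $(s-1)(w-1)(s+w-1-1/n)Z_1(s,w;\psi,\psi')$ is entire and of polynomial growth in vertical tubes. The function $Z_1(s,w;\psi,\psi')$ is a linear combination, with constant coefficients, of the $Z_1(w,s;\rho,\rho')$, where $\rho,\rho'$ run over the characters of $R_\fc$. Moreover,
\begin{multline}\label{FE}
Z_1(s,w;\psi,\psi')=\frac{G(1-s,1-w)}{G(s,w)}\,\zeta^S(n-ns)\,\zeta^S(n-nw)\,\zeta^S(n+1-ns-nw)\\
\times\sum_{\rho,\rho'}\beta_{\psi,\psi',\rho,\rho'}(s,w)\,Z_1(1-s,1-w;\rho,\rho')
\end{multline}
with entire functions $\beta_{\psi,\psi',\rho,\rho'}$ that are bounded in vertical tubes.
\end{prop}

By the convexity bound for Hecke $L$-functions, \eqref{Z1} remains valid for any $s\neq1$ once $\Re w$ is large. We also record a consequence of Stirling's formula. For fixed $a>0$, real $v$, and $\Re z$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{stirling}
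\frac{\Gamma(a-iv+z)}{\Gamma(a+iv-z)}\ll\bigl((1+|v|)(1+|z|)\bigr)^{2\Re z}.
\end{equation}

\subsection{An approximate functional equation and a mean value}

The next lemma is a standard device (compare \cite[Section 5.2]{IK}), stated so that it covers both $L(s,\chi)$ and $Z_1$.

\begin{lem}\label{AFE}
Fix $k,\kappa\geq1$, and let $X\geq1$. For $0\leq j\leq k$ let $F_j(z)=\sum c_j(\A)\n\A^{-z}$ be a Dirichlet series over the nonzero integral ideals, with $c_j(\A)\ll(X\n\A)^\kappa$. Assume the following.
\begin{enumerate}
\item[(i)] For some $z_1,z_2$ of modulus at least $1/n$, the function $(z-z_1)(z-z_2)F_0(z)$ is entire and of polynomial growth in vertical strips.
\item[(ii)] For large $\Re z$ one has $F_0(-z)=\sum_{j=1}^kg_j(z)F_j(z)$. Here $g_j$ is holomorphic for $\Re z>0$, and $g_j(z)\ll(X^2(1+|z|)^\kappa)^{\Re z}$ for $\Re z$ in any compact subset of $(0,\infty)$.
\end{enumerate}
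Then, with an implied constant independent of the growth in \textup{(i)},
\[
F_0(0)\ll1+X^\eps\sum_{j=0}^k\int_{-\infty}^\infty\Bigl|\sum_{\n\A\leq X^{1+\eps}}\frac{c_j(\A)}{\n\A^{\eps+iy}}\Bigr|e^{-|y|}\,dy.
\]
\end{lem}

\begin{proof}
Let $H(z)=X^ze^{z^2}(1-z/z_1)(1-z/z_2)$. For large $\sigma$, the residue theorem gives
\[
2\pi i\,F_0(0)=\int_{(\sigma)}\bigl(F_0(z)H(z)+F_0(-z)H(-z)\bigr)\frac{dz}z=\sum_{j=0}^k\int_{(\sigma)}F_j(z)h_j(z)\frac{dz}z,
\]
where $h_0(z)=H(z)$ and $h_j(z)=g_j(z)H(-z)$ for $j\geq1$. Each $h_j$ is holomorphic for $\Re z>0$ and is $O(X^{\Re z}e^{-|\Im z|})$ for $\eps\leq\Re z\leq\sigma$. The terms with $\n\A>X^{1+\eps}$ contribute $O(X^{\sigma+\kappa+(1+\eps)(\kappa+1-\sigma)})$, which is $O(1)$ if $\sigma$ is large in terms of $\eps$ and $\kappa$. For the remaining terms we move the contour to $\Re z=\eps$.
\end{proof}

\begin{lem}\label{mean}
Let $P\geq1$, $s=1/2+it$ and $Q=(1+|t|)^d$. Then
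\[
\sum_{\substack{\A\in\I(S)\\ \n\A\leq P}}\frac{|L^*(s,\psi,\A)|}{\n\A^{1/2}}\ll(PQ)^\eps\bigl(P^{1/2}Q^{1/6}+(PQ)^{1/4}\bigr).
\]
\end{lem}

\begin{proof}
Write $\A=\fe\ff\fh^n$, where $\fe$ is squarefree, $\ff$ is squarefull and $n$-th power free, and $(\fe,\ff)=1$. Let $\chi$ be the primitive character inducing $\psi\chi_{\fe\ff}$. Its conductor has norm $O(P)$, and \eqref{Lstar} gives
\[
\frac{|L^*(s,\psi,\A)|}{\n\A^{1/2}}\ll\frac{P^\eps\,|L(s,\chi)|}{\n\fe^{1/2}\,\n\ff^{1/2}\,\n\fh}.
\]
The sums $\sum\n\fe^{-1}$, $\sum\n\ff^{-1/2}$ and $\sum\n\fh^{-1}$ are all $O(\log2P)$. By Cauchy--Schwarz in $\fe$, it therefore suffices to prove, uniformly in $\ff$, that
\begin{equation}\label{second}
\sum_\fe|L(s,\chi)|^2\ll(PQ)^\eps\bigl(PQ^{1/3}+(PQ)^{1/2}\bigr),
\end{equation}
where $\fe$ is as above with $\n(\fe\ff)\leq P$.

Put $R=(PQ)^{1/2}$. By \eqref{hecke} and \eqref{stirling}, Lemma \ref{AFE} applies to $F_0(z)=L(s+z,\chi)$ and $F_1(z)=L(\bar s+z,\bar\chi)$, with $X=R$ and $z_1=z_2=1-s$. The two resulting integrals are equal by complex conjugation, so
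\[
|L(s,\chi)|^2\ll1+R^{2\eps}\int_{-\infty}^\infty\Bigl|\sum_{\n\B\leq R^{1+\eps}}\frac{\chi(\B)}{\n\B^{s+\eps+iy}}\Bigr|^2e^{-|y|}\,dy.
\]
Factor $\B=\fk\fu\fg^2$, where $\fk\in\I(S)$ is squarefree and $\fu$ is a product of distinct primes of $S$. For fixed $\fu,\fg,y$, the sum over $\fk$ is $\sum\lambda_\fk\chi_\fe(\fk)$ with $\lambda_\fk=\psi(\fk)\chi_\ff(\fk)\n\fk^{-s-\eps-iy}$. These coefficients do not depend on $\fe$, and $\sum|\lambda_\fk|^2\ll1$. Since also $\sum_{\fu,\fg}\n(\fu\fg^2)^{-1/2-\eps}\ll1$, Minkowski's inequality and Theorem \ref{thm3} give
\[
\sum_\fe|L(s,\chi)|^2\ll(PQ)^\eps\bigl(P+R+(PR)^{2/3}\bigr).
\]
This is \eqref{second}, because $(PR)^{2/3}=PQ^{1/3}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}

Let $s=1/2+it$ and $w=1/2+iu$, and put
\[
Q=(1+|t|)^d,\qquad X=\bigl((1+|u|)(1+|t+u|)^{n-1}\bigr)^{d/2}.
\]
Then $C\asymp QX^2$. Also $Q\leq X^2$, since $1+|t|\leq(1+|u|)(1+|t+u|)$.

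We apply Lemma \ref{AFE} to $F_0(z)=Z_1(s,w+z;\psi,\psi')$, taking for $F_1,\dots,F_k$ the series $Z_1(1-s,1-w+z;\rho,\rho')$. The bound on the coefficients follows from Lemma \ref{mean} and $Q\leq X^2$. Condition (i) holds with $z_1=1-w$ and $z_2=1+1/n-s-w$. For (ii) we use \eqref{FE} at $(s,w-z)$. When $\Re z>0$, the three factors $\zeta^S$ have arguments of real part at least $1$, so they are holomorphic and bounded. The gamma factors are estimated by \eqref{stirling} and $|\Gamma(1-s)|=|\Gamma(s)|$.

Taking absolute values term by term and using Lemma \ref{mean} at $s$ and $\bar s$, we obtain
\[
Z_1(s,w;\psi,\psi')\ll X^\eps\bigl(X^{1/2}Q^{1/6}+(XQ)^{1/4}\bigr)\ll X^{1/2+\eps}Q^{1/6}\ll C^{1/4+\eps}|s|^{-d/12}.
\]
By the symmetry in Proposition \ref{FHLprop}, the same bound holds with $|w|$ in place of $|s|$. Hence
\[
Z_1(s,w;\psi,\psi')\ll C^{1/4+\eps}\max(|s|,|w|)^{-d/12}.
\]
Theorem \ref{thm2} follows because $C\ll\max(|s|,|w|)^{(n+1)d}$. Theorem \ref{thm1} follows because $C\asymp|w|^{nd}$ when $s=1/2$. \qed

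\section*{Appendix}

We recall the construction of \cite{FF,FHL} and explain how it gives Lemma \ref{facts}. The set $S$ contains the primes dividing $n$ and is so large that the ring $\mathcal O_S$ of $S$-integers is principal. The modulus $\fc$ is divisible by every prime of $S$, to a power so high that each $x\equiv1\pmod\fc$ is an $n$-th power in $K_\pr$ for all $\pr\in S$. By class field theory and Kummer theory, $R_\fc$ is dual to $\mathcal O_S^\times/(\mathcal O_S^\times)^n$, so it is a free $\mathbb Z/n\mathbb Z$-module (see \cite[Section 2.3]{dF}).

Choose ideals $\mathfrak E_i\in\I(S)$ representing a basis of $R_\fc$, and generators $m_i$ of $\mathfrak E_i\mathcal O_S$. Each $\B\in\I(S)$ can be written as
\[
\B=(x)\,\fg^n\prod_i\mathfrak E_i^{k_i},
\]
where $x\equiv1\pmod\fc$ and $\fg$ is a fractional ideal prime to $S$. The exponents $k_i$ are determined modulo $n$ by $[\B]$. Put $m_\B=x\prod_im_i^{k_i}$. Then $\chi_\B$ is the primitive character given by the $n$-th power residue symbol $(m_\B/\cdot)$. It does not depend on the decomposition of $\B$, by \cite[Proposition 1.1]{FHL}.

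Part (a) of Lemma \ref{facts} follows on multiplying two decompositions. For $\pr\notin S$ we have $\pr\nmid n$ and $\ord_\pr m_\B\equiv\ord_\pr\B\pmod n$. Thus $K(m_\B^{1/n})/K$ is unramified at $\pr$ if $n\mid\ord_\pr\B$ and tamely ramified otherwise, which is (b). For $\pr\in S$, the local component of $\chi_\B$ is determined by the image of $m_\B$ in $K_\pr^\times/(K_\pr^\times)^n$. This image depends only on the $k_i$ modulo $n$, which gives (c). Part (d) is the reciprocity law \cite[Proposition 1.2]{FHL}.

\end{document}
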